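\documentclass[12pt,onecolumn]{IEEEtran}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{cite}

\newcommand{\RFB}{R_{\scriptscriptstyle FB}}
\newcommand{\ENF}{E_{\scriptscriptstyle NoFB}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\etal}{\underline{\eta}}
\newcommand{\etau}{\overline{\eta}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Error Exponents of Every Order in the Gaussian Channel with Rate-Limited Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study fixed-length communication at a rate $R$ below capacity over the AWGN channel with expected power $P$ and a noiseless feedback link of rate $\RFB$. Mirghaderi, Goldsmith and Weissman obtained an $L^{th}$ order exponential error decay for $\RFB\geq(L-1)R$, and conjectured that the $L^{th}$ order error exponent is finite for $\RFB<LR$. We disprove this conjecture. For every $\RFB>R$, the exponential order of the optimal error probability grows linearly with the blocklength $n$, as it does with ideal feedback. We determine the slope within a universal constant factor at all rates, and find its exact asymptotics in four limiting regimes. For $3\leq L=o(n)$, we show that the least amount of feedback allowing $L^{th}$ order decay is $nR+\log\frac{(\kappa n)^{L-2}}{(L-2)!}+o(L)$ nats, with $\kappa$ an explicit function of $R$. At $\RFB=R$, the second order exponent equals the ordinary exponent without feedback, and all higher order exponents vanish. For $0<\RFB<R$, we give bounds on the first order exponent that are within a factor of two of each other and that both tend to $P$ as $\RFB$ approaches $R$.
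\end{abstract}

\section{Introduction}
Feedback leaves the capacity of the AWGN channel unchanged, but under an expected power constraint it changes the error probability drastically. Without feedback, the optimal error probability below capacity is exponentially small in the blocklength $n$ \cite{shannon}. With ideal feedback, the Schalkwijk-Kailath scheme makes it doubly exponentially small \cite{sk}, and any fixed number of exponentials can be reached \cite{kramer,zig}. Gallager and Nakibo\u{g}lu \cite{gn} showed that the optimal number of exponentials grows linearly in $n$, and found the slope. These gains are fragile. The decay is only exponential if the energy is bounded for every noise realization \cite{pinsker}, or if the outputs are fed back through Gaussian noise \cite{klw}.

Mirghaderi, Goldsmith and Weissman \cite{mgw} asked what remains when the feedback link is noiseless but has a finite rate $\RFB$. For a forward rate $R$ below capacity, they proved that the error exponent is finite when $\RFB<R$, and that $L^{th}$ order exponential decay is achievable when $\RFB\geq(L-1)R$. Their receiver returns its entire decision once for each additional order. They conjectured \cite[Sec.~IV]{mgw} that a cost of this size is unavoidable, namely that the $L^{th}$ order exponent is finite for $\RFB<LR$. The condition $\RFB\geq(L-1)R$ also appears in the extension to broadcast channels in \cite{wmw}. To our knowledge, it has not been improved.

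In this work we show that every feedback rate above $R$ gives an exponential order that is linear in $n$. The conjecture therefore fails for every $L\geq2$. We give a formula that bounds the slope from above, is within a universal constant factor of it, and is asymptotically exact at low and high feedback rates and at low and high forward rates.

The successive thresholds anticipated in \cite{mgw} do exist, but on a much finer scale. After the first $nR$ nats of feedback, each further order costs about $\log n$ nats instead of $nR$. For every fixed $L\geq3$ we locate the threshold to within $o(1)$ nats. We also identify the higher order exponents at $\RFB=R$. For $\RFB<R$ we improve both bounds of \cite{mgw} on the first order exponent, and conclude that at $\RFB=R$ this exponent jumps to infinity from exactly $P$.

Several ingredients come from earlier work. Spending large energy on rare errors is the mechanism of \cite{kramer,zig,gn,mgw}. We combine it with a variant of the R\'enyi-Ulam liar game, or equivalently of Berlekamp's error-correcting codes with feedback \cite{berlekamp,spencer}. From that literature we borrow Berlekamp's weight functions and volume bound, the alternating assignment of sorted candidates \cite{sw}, and the erasing symbol of the rubber method \cite{adl}. For $\RFB<R$ we use Forney's erasure rule \cite{forney}, the binning of \cite{mgw}, and Rankin's packing argument \cite{rankin}.

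Section II sets up the model. Section III treats $\RFB>R$, and Section IV finds the feedback cost of each order. Sections V and VI treat $\RFB=R$ and $\RFB<R$. Section VII deals with a limit on the feedback in each channel use, and Section VIII lists what remains open. The proofs are collected in the Appendix.
\\

\noindent\textbf{Notation.} Logarithms are natural unless a base is shown. We write $\|\cdot\|$ for the Euclidean norm, $\varphi$ for the standard Gaussian density in any dimension, and $\mathbf 1_F$ for the indicator of $F$. The $k^{th}$ iterates of $\exp$ and $\log$ are $\exp^k$ and $\log^k$, and $\log^*x$ is the least $k$ with $x\leq\exp^k(1)$.

\section{System Model}
We use the model of \cite{mgw}. A message $m$, uniform on $\cM=\{1,\dots,|\cM|\}$, is sent in $n$ uses of the channel
$$Y_i=X_i+N_i,$$
where the $N_i$ are independent $\mathcal N(0,1)$ variables. After use $i$ the receiver returns a symbol $U_i=g_i(Y^i)$ from an alphabet $\cU_i$ of size $q_i$, without noise or delay. The input is $X_i=f_i(m,U^{i-1})$, and the decision $\hat m$ is a function of $Y^n$. Put $\cU=\cU_1\times\dots\times\cU_n$. A scheme has forward rate $R$, feedback rate $\RFB$ and power $P$ if
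$$|\cM|\geq e^{nR},\qquad |\cU|\leq\lceil e^{n\RFB}\rceil,\qquad E\|X^n\|^2\leq nP.$$
In \cite{mgw} these exponentials are treated as integers. Rounding both of them up matters only at $\RFB=R$.

Let $P_e=\Pr\{\hat m\neq m\}$, and let $P_e(n,R,\RFB,P)$ be its infimum over all schemes. The $L^{th}$ order error exponent is
$$E_L(R,\RFB,P)=\limsup_{n\to\infty}\frac1n\log^L\frac1{P_e(n,R,\RFB,P)},$$
and $\ENF(R)=E_1(R,0,P)$. To measure an order that grows with $n$, we let $\etal$ and $\etau$ be the lower and upper limits of
$$\frac1n\log^*\frac1{P_e(n,R,\RFB,P)}.$$

Throughout, $0<R<C=\frac12\log(1+P)$. Define $\nu\in(0,1)$ by
$$\frac\nu2\log\Big(1+\frac P\nu\Big)=R.$$
Thus $\nu$ is the smallest fraction of the block in which energy $nP$ can carry the message. With ideal feedback, $\etal=\etau=1-\nu$ \cite{gn}.

We also need two functions of a rate $r\geq0$. For integers $q\geq1$ and $0<z<1$, set
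$$\kappa(\log q)=q-1,\qquad \rho_z(\log q)=\log\frac q{1+(q-1)z},$$
and interpolate linearly in $r$ between these points. For example, $\kappa(r)=r/\log2$ when $r\leq\log2$. The function $\kappa$ is convex, and
\begin{equation}\label{eq:facts}
e^r-1\leq\kappa(r)\leq\tfrac32(e^r-1),\qquad r-z\kappa(r)\leq\rho_z(r)\leq r,\qquad \lim_{r\to\infty}\rho_z(r)=\log\frac1z .
\end{equation}
The upper bound on $\kappa$ follows from $q\log(1+1/q)\geq\log2$. We abbreviate $\kappa(R)$ to $\kappa$.

\section{$\RFB>R$: Linearly Growing Exponential Order}
Our main result covers every feedback rate above the forward rate.

\begin{thm}\label{thm:main}
Let $\Delta=\RFB-R>0$ and
$$\eta^*=\min\left\{1-\nu,\ \frac{\Delta}{\log\max\{3,\kappa/\Delta\}}\right\}.$$
Then
$$\eta^*/17\leq\etal\leq\etau\leq\eta^*.$$
In particular, $E_L(R,\RFB,P)=\infty$ for every $L$. Moreover, $\etal/\eta^*\to1$ in each of the following limits, with the other parameters fixed:
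(a) $\RFB\downarrow R$; (b) $\RFB\to\infty$; (c) $R\uparrow C$, when $\RFB>C$; (d) $R\downarrow0$.
\end{thm}

The lower bounds follow from a more explicit statement.

\begin{thm}\label{thm:ach}
(a) Let $\nu<\tau<1$, $0<z<1$ and $r_1,r_2>0$ satisfy $\tau r_1+(1-\tau)r_2\leq\RFB$ and $\tau\rho_z(r_1)\geq R$. Then
$$\etal\geq\frac{(1-\tau)\rho_z(r_2)}{\log(1/z)}.$$
(b) For every integer $s\geq2$,
$$\etal\geq\Big(1-\frac1s\Big)\min\Big\{1-\nu,\frac{\RFB}{\log3}\Big\}-\frac{sR}{\log2}.$$
\end{thm}

Third order decay already shows why returning the decision repeatedly is wasteful. Suppose that the receiver returns the Hamming codeword of its first decision, one bit at a time. If a bit disagrees with the codeword of the true message, an exponentially unlikely event has occurred. The transmitter can then afford to dictate the remaining bits with exponentially large amplitude, so a second wrong bit is doubly exponentially unlikely. Outside that event the feedback sequence decodes to the true message, and one final boosted retransmission gives third order decay. The redundancy is only $\log n+O(1)$ nats.

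In general, both terminals follow a game. They keep a list of \emph{candidates}, each with an integer \emph{level} that starts at $0$. In round $i$, a rule depending on the earlier answers gives each candidate one of $q_i$ colors. The \emph{answer} is one of the colors in use. Let $a$ be the least level among the candidates of that color. These candidates keep their levels, and every other candidate moves according to
\begin{equation}\label{eq:update}
\ell\ \longmapsto\ \max\{\ell,a\}+1 .
\end{equation}
On the channel, the transmitter signals the color of the true candidate with an amplitude that is $\ell$-fold exponential at level $\ell$. The color that the receiver decodes is the answer.

The classical liar game has $\ell\mapsto\ell+1$ in place of \eqref{eq:update}. The jump in \eqref{eq:update} arises because the true candidate can be mistaken for one of a higher level only if the noise is as large as that candidate's signal. It is what allows the order to grow by nearly one per round in limits (b)--(d). For the upper bound, we show that an arbitrary scheme defines levels that can grow no faster than \eqref{eq:update} permits.

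\section{$\RFB\downarrow R$: The Feedback Cost of Each Order}
By Theorem \ref{thm:main}, the thresholds for all fixed orders coincide on the scale of rates. To separate them we count feedback sequences. For $L\geq3$, let
$$\Gamma_{n,L}=e^{nR}\,\frac{(\kappa n)^{L-2}}{(L-2)!}.$$

\begin{thm}\label{thm:sharp}
For every $\epsilon\in(0,1)$ there are $c,\zeta,\zeta'>0$ such that the following holds for all large $n$ and all $3\leq L\leq cn$, for schemes of forward rate $R$ and power $P$.

(a) Some scheme with $|\cU|\leq(1+\epsilon)^{L-2}\,\Gamma_{n,L}$ has $P_e\leq1/\exp^L(\zeta n)$.

(b) Every scheme with $|\cU|\leq(1-\epsilon)^{L-2}\,\Gamma_{n,L}$ has $P_e\geq1/\exp^{L-1}(\zeta'n)$.

\noindent Consequently, for both $\eta=\etal$ and $\eta=\etau$,
\begin{equation}\label{eq:near}
\RFB-R=\eta\log\frac{e\kappa}{\eta}+o(\eta)\qquad\text{as }\RFB\downarrow R.
\end{equation}
\end{thm}

Part (b) is the correct form of the conjecture in \cite{mgw}. For fixed $L$, the $(L-1)^{th}$ order exponent jumps from a finite value to infinity when the total feedback passes
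$$nR+(L-2)\log(\kappa n)-\log\big((L-2)!\big)$$
nats. The quantity $\Gamma_{n,L}$ is a Hamming bound for $L-2$ errors. Indeed, if $n$ symbols carry $nR$ nats, the number $\sum_i(q_i-1)$ of ways to corrupt one of them is at least $\kappa n$.

\section{$\RFB=R$: The Second Order Exponent}
At the critical rate, \cite{mgw} shows that $E_2>0$. The next theorem identifies its value.

\begin{thm}\label{thm:crit}
$E_2(R,R,P)=\ENF(R)$, and $E_L(R,R,P)=0$ for every $L\geq3$.
\end{thm}

The lower bound uses the scheme of \cite{mgw} with a short retransmission phase. The new part is the converse, which shows that this scheme is optimal. Doubly exponential decay forces almost every message to have a likely feedback sequence of its own. There are no more feedback sequences than messages, so almost every message has exactly one. The inputs sent along these sequences form a code without feedback whose exponent is at least $E_2$.

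\section{$\RFB<R$: Bounds on the First Order Exponent}
In this range, \cite{mgw} proves $\ENF(R)+\RFB\leq E_1\leq4P+\tau_0/2+\RFB$, where $\tau_0\geq1$ solves $\tau_0-1-\log\tau_0=2\RFB$. We improve both sides.

\begin{thm}\label{thm:sub}
Let $0<\RFB<R$, $\delta=R-\RFB$ and $\sigma=1-e^{-2\delta}$. Then $E_-\leq E_1(R,\RFB,P)\leq E_+$, where
$$E_-=P-\sqrt{P(1+P)\sigma},\qquad E_+=P(1-\sigma)-\sqrt{P\sigma(1-\sigma)}.$$
These bounds satisfy $E_+\leq\min\{2,e^{C-\delta}\}E_-$ and $E_-\geq\ENF(R)+\RFB+C-R$.
\end{thm}

It follows that
$$\lim_{\RFB\uparrow R}E_1(R,\RFB,P)=P$$
at every forward rate. Also, the ratio of the two bounds tends to $1$ as $P\to0$, uniformly in both rates.

For the lower bound, the receiver returns the bin index of its decision only if that decision is far more likely than the rest of its bin. Otherwise it asks for a retransmission. The result $E_-$ is Forney's decision feedback exponent at the rate $\delta$ of one bin. For the upper bound, we consider the fictitious output $\theta X^n+N^n$ with $\theta<1$. When $\theta$ is small, this output and the feedback together cannot identify the message. Among the messages that they leave possible, we find a close competitor for the actual output.

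\section{Per channel use feedback constraint}
The model of \cite[Sec.~VI]{mgw} requires $|\cU_i|\leq e^{\RFB}$ for each $i$. The usable rate is then $\log q$, where $q=\lfloor e^{\RFB}\rfloor$. If $\log q<R$, the first order exponent is finite. If $\log q>R$, the order still grows linearly.

\begin{thm}\label{thm:per}
Under the constraint $|\cU_i|\leq q$ for all $i$, every $\rho$ with $R<\rho<\min\{\log q,R/\nu\}$ gives
$$\etal\geq(\rho-R)\Big/\log\frac{q-1}{qe^{-\rho}-1}>0.$$
\end{thm}

Letting $\rho\uparrow R/\nu$ gives $\etal\geq1-\nu-O(1/q)$. Hence, under either constraint, the slope approaches its ideal feedback value at least exponentially fast in $\RFB$.

\section{Summary and Discussion}
The table combines our results with those of \cite{mgw}.
\begin{center}
\begin{tabular}{c|ccc}
 & $E_1$ & $E_2$ & $E_L$, $L\geq3$\\ \hline
$0<\RFB<R$ & between $E_-$ and $E_+$ & $0$ & $0$\\
$\RFB=R$ & $\infty$ & $\ENF(R)$ & $0$\\
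$\RFB>R$ & $\infty$ & $\infty$ & $\infty$
\end{tabular}
\end{center}
The exponents of all orders are discontinuous at the same point $\RFB=R$, and Theorem \ref{thm:sharp} resolves this point into steps of about $\log n$ nats.

Two quantities are not determined exactly. Away from the four limits of Theorem \ref{thm:main}, we know the slope of the order only within a constant factor, and we have not shown that $\etal=\etau$. For $\RFB<R$, a factor of at most two remains in the first order exponent. Finally, like the schemes of \cite{gn,mgw}, ours use enormous amplitudes on rare events. They describe the limits of the expected power model and are not meant as practical designs.

\section{Appendix}

\subsection{Achievability lemmas}
Fix $\tau\in(\nu,1)$ and an integer $K\geq1$, and put $l=\lfloor\tau n/K\rfloor$ and $J=\lceil e^{nR/K}\rceil$. A message is a string of $K$ symbols from $\{1,\dots,J\}$.

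We play the game of Section III for rounds $1,\dots,n-1$, with a growing list. Initially the only candidate is the empty string, at level $0$. After each of the rounds $l,2l,\dots,Kl$, every candidate is replaced by its $J$ extensions by one symbol, which inherit its level. A coloring rule is \emph{$k$-separating} if, for every sequence of answers, at most one candidate ends at level $k$ or below.

\begin{lem}\label{lem:channel}
There is $\zeta>0$ such that the following holds for all large $n$, uniformly in $k\geq1$ and $q_1,\dots,q_{n-1}\leq n$. If a $k$-separating rule exists, then there is a scheme of forward rate $R$ and power $P$, with these alphabet sizes and $q_n=1$, for which $P_e\leq1/\exp^{k+2}(\zeta n)$.
\end{lem}
\begin{IEEEproof}
Since $\tau>\nu$, we have $R/\tau<\frac12\log(1+P/\tau)$. By the positivity of the error exponent below capacity \cite{shannon}, there is $\zeta>0$ such that, for large $n$, some code of length $l$ with $J$ codewords of energy at most $(nP-1)/K$ has error probability at most $e^{-3\zeta n}$. The \emph{base sequence} of a message consists of the $K$ codewords of its symbols, followed by zeros. The receiver applies the decoder of this code to each of the first $K$ sub-blocks of length $l$.

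\emph{Scheme.} Put $A_0=0$ and $A_j=\exp^j(\zeta n)$ for $j\geq1$. A candidate of level $\ell$ and color $c\in\{1,\dots,q_i\}$ has \emph{signal point} $cA_\ell$. The \emph{true} candidate is the one that is a prefix of $m$.

At time $i<n$, the transmitter sends entry $i$ of the base sequence if the true candidate has level $0$. Otherwise it sends the signal point of the true candidate. The receiver selects a candidate whose signal point is nearest to $Y_i$, breaking ties in favor of the string decoded from the earlier sub-blocks. It feeds back the color of that candidate as the answer.

After round $n-1$, both terminals designate the same candidate of least level as the \emph{leader}. Number the messages $1,\dots,J^K$. The last input is $0$ if $m$ is the leader, and $mA_{k+1}$ otherwise. The receiver rounds $Y_n/A_{k+1}$ to the nearest element of $\{0,\dots,J^K\}$ and reads $0$ as the leader. An error requires $|N_n|\geq A_{k+1}/2$. Hence $P_e\leq2e^{-A_{k+1}^2/8}\leq1/A_{k+2}$.

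\emph{Energy.} For large $n$ we have $A_{j+1}\geq2nA_j$ and $A_1\geq8\sqrt{nP}$. Let the true and the selected candidate have levels $\ell$ and $\ell'$, and put $h=\max\{\ell,\ell'\}$. If their signal points differ, then $h\geq1$ and the points are at least $A_h/2$ apart. The input is within $A_1/8$ of the true signal point, so in this case
\begin{equation}\label{eq:noise}
|N_i|\geq A_h/8 .
\end{equation}

For $j\geq1$, let $G_j$ be the event that $|N_i|<A_j/8$ for all $i$. Then $\Pr(G_j^c)\leq2ne^{-A_j^2/128}$. On $G_j$ the true level never exceeds $j$. Indeed, it changes only if the selected color is wrong, and it then becomes at most $h+1$. Either $h=0$, or the signal points differ and \eqref{eq:noise} gives $h\leq j-1$.

Let $G_0$ be the event that $G_1$ holds and that the base sequence plus the noise decodes correctly in all $K$ sub-blocks. On $G_0$, induction on $i$ shows that the true candidate is always selected and stays at level $0$. Also $\Pr(G_0^c)\leq(K+1)e^{-3\zeta n}$ for large $n$.

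Thus level $j\geq1$ is reached only on $G_{j-1}^c$. Since the rule is $k$-separating, $X_n\neq0$ only on $G_k^c$. The expected energy is therefore at most
$$nP-1+n^3e^{2\zeta n}\Pr(G_0^c)+(n^3+J^{2K})\sum_{j\geq1}2ne^{2A_j-A_j^2/128}=nP-1+o(1).$$
\end{IEEEproof}

The \emph{cyclic rule} sorts the candidates by increasing level and colors them $1,2,\dots,q_i,1,2,\dots$ in that order.

\begin{lem}\label{lem:cyclic}
Let $B_i\in\{0,1\}$ be independent with $\Pr\{B_i=0\}=1/q_i$. Let $w\geq0$ be convex and nonincreasing on the nonnegative integers. The cyclic rule is $k$-separating if
\begin{equation}\label{eq:cyclic}
\sum_{b=1}^KJ^{K-b+1}E\big[w(B_{bl+1}+\dots+B_{n-1})\big]<w(k).
\end{equation}
\end{lem}
\begin{IEEEproof}
Let $w_i(\ell)=E[w(\ell+B_i+\dots+B_{n-1})]$, with $w_n=w$. If the levels before round $i$ are $\ell_1\leq\ell_2\leq\cdots$, define the potential
$$W=\sum_{j\geq2}w_i(\ell_j).$$
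The lowest candidate is left out. Write $q=q_i$ and $d(\ell)=w_{i+1}(\ell)-w_{i+1}(\ell+1)$. Then $d$ is nonnegative and nonincreasing, and $w_i(\ell)=w_{i+1}(\ell+1)+d(\ell)/q$.

Suppose that the answer is $c$. Candidate $c$ becomes the lowest. A candidate $j<c$ moves to level $\ell_c+1\geq\ell_{j+1}+1$. A candidate $j>c$ moves to level $\ell_j+1$, unless $j\equiv c\pmod q$. The new potential is therefore at most
$$\sum_{j\geq2}w_{i+1}(\ell_j+1)+\sum_{p\geq1}d(\ell_{c+pq}).$$
The term $d(\ell_{c+pq})$ is at most the average of $d(\ell_j)$ over $c+(p-1)q<j\leq c+pq$. These ranges are disjoint and do not contain $1$. So the last sum is at most $\frac1q\sum_{j\geq2}d(\ell_j)$, and a round never increases $W$.

The extension after round $bl$ changes $W$ to at most $JW+Jw_{bl+1}(0)$. Since $W$ starts at $0$, its final value is at most the left side of \eqref{eq:cyclic}. At the end, $w(\ell_2)<w(k)$, and so $\ell_2>k$.
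\end{IEEEproof}

\begin{lem}\label{lem:stack}
Let $K=1$, let $d=\lceil\log_2J\rceil$, and let $s\geq2$ be an integer. Suppose that $q_i=3$ in $T$ rounds after round $l$, and that $q_i=1$ otherwise. Then a $k$-separating rule exists for every $k<T-T/s-sd$.
\end{lem}
\begin{IEEEproof}
Rounds with $q_i=1$ change no levels. Identify the messages with distinct binary strings of length $d$. The rule stores a string $\pi$ of length $p\leq d-1$, a bit $b$, and counters $c$ and $h$. Initially $\pi$ is empty and $b=c=h=0$. The three colors are the messages starting with $\pi b$, those starting with $\pi\bar b$, and the rest. The state is updated according to the answer:
\begin{enumerate}
\item For the first color, increase $c$ by one. If now $c=s$ and $p<d-1$, append $b$ to $\pi$ and set $c=0$.
\item For the second color, flip $b$ and set $c=1$.
\item For the third color, which is in use only if $p\geq1$, delete the last bit of $\pi$, set $c=0$, and increase $h$ by one.
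\end{enumerate}
After $t$ ternary rounds, let the \emph{lag} $D(m)$ be $t$ minus the level of $m$. Let $j(m)$ be the length of the longest common prefix of $m$ and $\pi$. We claim that
$$D(m)\leq h+s\,j(m)+c\,\mathbf 1_{\{m\text{ starts with }\pi b\}}.$$

By \eqref{eq:update}, a round raises the lags in the answered color by one. Every other lag $D$ becomes $\min\{D,D^*\}$, where $D^*$ is the largest lag in the answered color before the round. In case 1 the claim is clearly preserved. In case 2 it is preserved because $D^*\leq h+sp$. In case 3 it is preserved because $D^*\leq h+s(p-1)$ and $h$ then increases.

Each appended bit takes at least $s$ rounds, and there are no more deletions than appended bits. Hence $h\leq T/s$. Also $c<s$ unless $p=d-1$, in which case at most one message starts with $\pi b$. So all messages but at most one end with lag at most $T/s+sd$.
\end{IEEEproof}

To use the feedback link at a rate $r=(1-\theta)\log q+\theta\log(q+1)$ with $0\leq\theta<1$, we take the alphabet sizes $q+\lfloor i\theta\rfloor-\lfloor(i-1)\theta\rfloor$, $i=1,2,\dots$. We call this the \emph{rate $r$ pattern}. Over any $t$ consecutive rounds of it,
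$$\sum\log q_i=tr+O(1),\qquad\sum(q_i-1)=t\kappa(r)+O(1),\qquad\prod E[z^{B_i}]=e^{-t\rho_z(r)+O(1)}.$$

\subsection{Converse lemmas}
We use the standard bound $I(m;Y^t)\leq\frac t2\log(1+nP/t)$, which holds with feedback. By Fano's inequality, it gives $\log|\cM|\leq2nC+2$ whenever $P_e\leq1/2$.

View the feedback prefixes as the nodes of a tree with leaf set $\cU$. Let $x(m,u)\in\mathbb R^n$ be the input sent for message $m$ along the leaf $u$. On the set of outputs that produce $u$, the output density is $p(y|m)=\varphi(y-x(m,u))$. The same holds for prefixes. Call the pair $(m,u)$ \emph{$a$-typical} if
$$\|x(m,u)\|^2\leq a\qquad\text{and}\qquad\Pr(u|m)\geq e^{-a}.$$

\begin{lem}\label{lem:two}
(a) Suppose that all outputs in $D\subseteq\mathbb R^t$ produce the same feedback prefix, and that along this prefix the first $t$ inputs of $m$ and of $m'$ each have energy at most $a$. Then $\Pr(D|m)\geq e^{-4a}\Pr(D|m')^2$.

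(b) If $a\geq\log(4|\cM|)$ and some leaf is $a$-typical with two different messages, then $P_e\geq e^{-7a}$.
\end{lem}
\begin{IEEEproof}
Let $x$ and $x'$ be the two input vectors. By the Cauchy-Schwarz inequality,
$$\Pr(D|m')^2\leq\Pr(D|m)\int\frac{\varphi(y-x')^2}{\varphi(y-x)}\,dy=\Pr(D|m)\,e^{\|x-x'\|^2}.$$
This proves (a). For (b), split the outputs that produce the leaf according to whether $\hat m=m'$. One part has probability at least $e^{-a}/2$ given $m'$. So either $m'$ has error probability at least $e^{-a}/2$, or by (a) the message $m$ has error probability at least $e^{-6a}/4$. Now divide by $|\cM|$.
\end{IEEEproof}

\begin{lem}\label{lem:conv}
For all $\epsilon,B>0$ there is $\zeta'>0$ such that the following holds for all large $n$ and all $k\geq0$. Every scheme of forward rate $R$ and power $P$ with $|\cU|\leq e^{nB}$ and $P_e<1/\exp^{k+1}(\zeta'n)$ satisfies
\begin{align}
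k&\leq(1-\nu+\epsilon)n,\label{eq:c1}\\
|\cU|&\geq\tfrac14\,e^{nR}\,3^k,\label{eq:c2}\\
|\cU|&\geq(1-\epsilon)e^{nR}\sum_{j\leq k}\binom{\lfloor\kappa n\rfloor-1}{j}.\label{eq:c3}
\end{align}
\end{lem}
Inequality \eqref{eq:c1} is the bound of \cite{gn}. We include its short derivation in our setting.

\begin{IEEEproof}
We may assume $\epsilon<\nu$. Let $\epsilon_0\in(0,1/2)$ be a sufficiently small constant, and put $S=nP/\epsilon_0$. Let $\cM_0$ be the set of messages with conditional expected energy at most $S$. Then $|\cM_0|\geq(1-\epsilon_0)|\cM|$. Choose $\zeta'$ so that
$$a_0:=\zeta'n/8\geq\max\{2S,\ \log(2|\cU|),\ \log(4|\cM|),\ 3\},$$
and let $a_{j+1}=e^{7a_j}$. By induction, $8a_j\leq\exp^j(\zeta'n)$. Hence $P_e<e^{-7a_k}$.

For $m\in\cM_0$, define the \emph{level} $\ell_v(m)$ at a node $v$ as the least $j$ such that $(m,u)$ is $a_j$-typical for some leaf $u$ extending $v$. The level is infinite if there is no such $j$.

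Suppose that $\Pr(v|m)\geq p$. Given $m$, the energy exceeds $2S/p$ with probability at most $p/2$. So some leaf extending $v$ has energy at most $2S/p$ and probability at least $p/(2|\cU|)$. In particular,
\begin{equation}\label{eq:lift}
\Pr(v|m)\geq e^{-6a_j}\quad\Longrightarrow\quad\ell_v(m)\leq j+1 .
\end{equation}
The levels have four properties.
\begin{itemize}
\item[(P1)] At the root, all levels are $0$.
\item[(P2)] At every internal node, each message has a child at which its level is unchanged. Fix one and call it the \emph{own child} of that message.
\item[(P3)] At the own child of $m'$ below $v$, the level of $m$ is at most $\max\{\ell_v(m),\ell_v(m')\}+1$.
\item[(P4)] At a leaf, at most one message has level $k$ or below.
\end{itemize}
Property (P1) is the case $p=1$ above, (P2) holds by definition, and (P4) is Lemma \ref{lem:two}(b). For (P3), let $j$ be the maximum, let $t$ be the depth of $v$, and let $v'$ be the child. The first $t+1$ inputs depend only on the message and $v$, so they have energy at most $a_j$ for both messages. Also $\Pr(v'|m')\geq e^{-a_j}$. Lemma \ref{lem:two}(a) gives $\Pr(v'|m)\geq e^{-6a_j}$, and \eqref{eq:lift} applies.

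\emph{Proof of \eqref{eq:c1}.} Let $t=\lceil(\nu-\epsilon)n\rceil$. Suppose that every node of depth $t$ has at most one message of level at most $1$. By \eqref{eq:lift}, guessing that message from $U^t$ fails with probability at most $\epsilon_0+|\cU|e^{-6a_0}=\epsilon_0+o(1)$. But $I(m;Y^t)/(nR)$ is at most a constant less than $1$, so this contradicts Fano's inequality for small $\epsilon_0$.

Hence some node of depth $t$ has two such messages. Follow the own children of one of them. At the leaf both have level at most $1+n-t$, and (P4) gives $k\leq n-t$.

\emph{Proof of \eqref{eq:c2}.} Let $t$ be the largest depth with $2q_1\cdots q_t<|\cM_0|$. By (P1) and (P2), three messages have level $0$ at a common node of depth $t$. By (P4), $t<n$. We descend from this node and track the sum $\Sigma$ of the two largest of the three levels.

If $q_i=1$, then $\Sigma$ does not change. If $q_i=2$, two of the messages have the same own child, and by (P3) moving there increases $\Sigma$ by at most $1$. If $q_i\geq3$, moving to the own child of the lowest message increases $\Sigma$ by at most $2$. So each step adds at most $\min\{2,2\log_3q_i\}$. At the leaf, (P4) gives
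$$2(k+1)\leq\Sigma\leq2+2\log_3(q_{t+2}\cdots q_n).$$
Since $q_1\cdots q_{t+1}\geq|\cM_0|/2\geq e^{nR}/4$, inequality \eqref{eq:c2} follows.

\emph{Proof of \eqref{eq:c3}.} Let $r\mapsto\lambda r-\mu$ be a supporting line of the convex function $\kappa(r)$ at $R$. Then $\lambda>0$, $\mu\geq0$, and for integers $d\geq2$,
\begin{equation}\label{eq:line}
\lambda\log d-\mu\leq d-1,\qquad\lambda\log\frac d{d-1}-\mu\leq1 .
\end{equation}
Let $V_j(s)=\sum_{i\leq j}\binom si$ for integers $s\geq0$, let $V_j(s)=1$ for $s\leq0$, and interpolate linearly. By Pascal's rule, $V_j$ is convex and nondecreasing, and $V_j(s)\leq V_j(s-1)+V_{j-1}(s-1)$ for all real $s$ and $j\geq1$. Iterating gives
\begin{equation}\label{eq:pascal}
V_j(s)\leq V_j(s-d+1)+(d-1)V_{j-1}(s-1).
\end{equation}
The function $F_{j,t}(x)=xV_j(\lambda\log x-\mu t)$ is convex in $x>0$, since its right derivative is $V_j+\lambda V_j'$ evaluated at an increasing argument.

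We prove the following claim by induction on $t$. Let $v$ have depth $n-t$, let $0\leq j\leq k$, and let $\mathcal S$ be a set of $x\geq1$ messages of level at most $k-j$ at $v$. Then there are at least $F_{j,t}(x)$ leaves extending $v$ at which a member of $\mathcal S$ has level at most $k$.

For $t=0$, (P4) forces $x=1$, and $F_{j,0}(1)=1$. For $j=0$, (P2) and (P4) give $x$ distinct leaves. Otherwise, partition $\mathcal S$ by own child into $d$ nonempty classes, of sizes $x_1,\dots,x_d$. If $d=1$, use $F_{j,t-1}\geq F_{j,t}$.

Let $d\geq2$. At the child of class $c$, that class has level at most $k-j$. By (P3), the other $x-x_c$ messages have level at most $k-j+1$ there. By (P4), the two groups account for disjoint sets of leaves. Put $s=\lambda\log x-\mu t$. By induction, convexity, \eqref{eq:line} and \eqref{eq:pascal}, the number of leaves is at least
\begin{align*}
\sum_{c=1}^d\big[F_{j,t-1}(x_c)+F_{j-1,t-1}(x-x_c)\big]
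&\geq d\,F_{j,t-1}\Big(\frac xd\Big)+d\,F_{j-1,t-1}\Big(\frac{(d-1)x}d\Big)\\
&\geq x\big[V_j(s-d+1)+(d-1)V_{j-1}(s-1)\big]\\
&\geq F_{j,t}(x).
\end{align*}
This proves the claim. Apply it at the root with $j=k$ and $\mathcal S=\cM_0$. For small $\epsilon_0$ we have $\lambda\log|\cM_0|-\mu n\geq\kappa n-1$, which gives \eqref{eq:c3}.
\end{IEEEproof}

\subsection{Proofs for $\RFB>R$}

\begin{IEEEproof}[Proof of Theorem \ref{thm:ach}]
(a) Use no feedback in the first $l$ rounds, the rate $r_1$ pattern in rounds $l+1,\dots,Kl$, and the rate $r_2$ pattern afterwards. Then $\log|\cU|\leq n\RFB-lr_1+O(1)\leq n\RFB$ for large $n$. With $w(\ell)=z^\ell$, term $b$ of \eqref{eq:cyclic} has logarithm
$$\frac nK\big[(K-b+1)R-(K-b)\tau\rho_z(r_1)\big]-n(1-\tau)\rho_z(r_2)+O(1).$$
The bracket is at most $R$. So for fixed large $K$ and all large $n$, condition \eqref{eq:cyclic} holds with
$$k=\Big\lfloor n\,\frac{(1-\tau)\rho_z(r_2)-2R/K}{\log(1/z)}\Big\rfloor.$$
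Apply Lemmas \ref{lem:cyclic} and \ref{lem:channel}, and then let $K\to\infty$.

(b) Apply Lemmas \ref{lem:stack} and \ref{lem:channel} with $T=\min\{n-1-l,\lfloor n\RFB/\log3\rfloor\}$, and then let $\tau\downarrow\nu$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:main}]
\emph{Upper bound.} Let $0<\beta<\etau$. Since $\log^*(\zeta'n)=o(n)$, Lemma \ref{lem:conv} applies with $k=\lfloor\beta n\rfloor$ for infinitely many $n$. As $\epsilon$ is arbitrary, \eqref{eq:c1} gives $\beta\leq1-\nu$. From \eqref{eq:c2} we get $\beta\log3\leq\Delta$. If $\kappa/\Delta>3$, then $\beta\leq\Delta<\kappa$, and \eqref{eq:c3} together with $\binom sk\geq(s/k)^k$ gives
$$\Delta\geq\beta\log(\kappa/\beta)\geq\beta\log(\kappa/\Delta).$$
Hence $\beta\leq\eta^*$.

\emph{Lower bound.} In Theorem \ref{thm:ach}(a), take
$$\tau=1-\frac{\eta^*}2,\qquad r_1=\frac{R+\Delta/2}\tau,\qquad r_2=\frac\Delta{\eta^*},\qquad z=\omega^{-8},\quad\text{where }\omega=e^{r_2}.$$
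Then $\tau>\nu$ and $\tau r_1+(1-\tau)r_2=\RFB$. The definition of $\eta^*$ gives $\omega\geq\max\{3,\kappa/\Delta,e^\Delta\}$. By \eqref{eq:facts}, $R\leq e^R-1\leq\Delta\omega$, and so $e^R\leq(1+\Delta)\omega\leq\omega^2$. Since $r_1\leq2R+\Delta$, we get $r_1\leq3\Delta\omega$ and $e^{r_1}\leq\omega^5$.

Using $\kappa(r)\leq\frac32re^r$, we find
$$z\kappa(r_1)\leq\tfrac92\Delta\omega^{-2}\leq\Delta/2,\qquad z\kappa(r_2)\leq\tfrac32r_2\omega^{-7}\leq r_2/100.$$
By \eqref{eq:facts}, $\tau\rho_z(r_1)\geq R$ and $\rho_z(r_2)\geq0.99\,r_2$. Therefore $\etal\geq0.99\,\eta^*/16\geq\eta^*/17$.

\emph{Limits.} The first three use Theorem \ref{thm:ach}(a) and \eqref{eq:facts}.

(a) Take $r_1=r_2=\RFB$, $z=\Delta/\log(1/\Delta)$ and $\tau=R/\rho_z(\RFB)$. Since $\rho_z(\RFB)=R+\Delta-O(z)$, we have $\nu<\tau<1$ for small $\Delta$. The bound is $(1-o(1))\Delta/\log(1/\Delta)$, which is asymptotic to $\eta^*$.

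(b) Fix $\tau\in(\nu,1)$ and $z<e^{-R/\tau}$, and take $r_1=r_2=\RFB$. The bound tends to $1-\tau$, and $\tau$ may be arbitrarily close to $\nu$.

(c) Fix $r_1\in(C,\RFB)$ and $z$ with $\rho_z(r_1)>C$, and take $r_2=(\RFB-r_1)/(1-\nu)$. For $R$ near $C$, every $\tau\in(\nu,1)$ is allowed. Hence $\etal/(1-\nu)\geq\rho_z(r_2)/\log(1/z)$. This tends to $1$, because $r_2\to\infty$.

(d) Here $\nu\to0$ and $\eta^*\to\min\{1,\RFB/\log3\}$. Use Theorem \ref{thm:ach}(b) with $s=\lceil R^{-1/2}\rceil$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:sharp}]
Put $k=L-2$.

(a) Choose $r>R$ with $\kappa(r)<(1+\epsilon/2)\kappa$ and $R/r>\nu$. Choose $\tau\in(\nu,R/r)$, and $K$ with $r(1-1/K)>R$. Let $Z=(1+\epsilon)^k\Gamma_{n,L}$. For small $c<\kappa$,
$$R\leq\frac1n\log Z\leq R+c\log\frac{2e\kappa}c<r\Big(1-\frac1K\Big).$$
Use no feedback in the first $l$ rounds. Then follow the rate $r$ pattern for as long as the product $\Pi$ of the alphabet sizes stays at most $Z/\sqrt n$. By the last display and $\tau r<R$, this stops after round $Kl$ and before round $n-1$. Add one round with alphabet size $\lfloor Z/\Pi\rfloor=O(\sqrt n)$, and use no further feedback. Then
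$$(1-n^{-1/2})Z\leq|\cU|\leq Z,\qquad\sum_i(q_i-1)\leq D:=(1+\epsilon/2)\kappa n.$$

Take $w(\ell)=\max\{k+1-\ell,0\}$, so that $w(k)=1$. We have
$$\Pr\{B_{bl+1}+\dots+B_{n-1}=j\}\leq\frac{q_1\cdots q_{bl}}{|\cU|}\,\frac{D^j}{j!},\qquad\sum_{j\leq k}(k+1-j)\frac{D^j}{j!}\leq\frac{D^k}{k!}\Big(1-\frac kD\Big)^{-2}.$$
Since $e^{rl}/J$ is exponentially small, $\sum_bJ^{K-b+1}q_1\cdots q_{bl}=(1+o(1))e^{nR}$. So the left side of \eqref{eq:cyclic} is at most
$$(1+o(1))\Big(\frac{1+\epsilon/2}{1+\epsilon}\Big)^k\Big(1-\frac c\kappa\Big)^{-2}.$$
For small $c$ and large $n$, this is less than $1$ for all $k\geq1$. Lemmas \ref{lem:cyclic} and \ref{lem:channel} give (a).

(b) Take $c\leq\epsilon\kappa/2$, and apply Lemma \ref{lem:conv} with $\epsilon/2$ and $B=R+\kappa$. A scheme violating (b) would satisfy
$$|\cU|\geq\Big(1-\frac\epsilon2\Big)e^{nR}\frac{(\kappa n-k-1)^k}{k!}\geq\Big(1-\frac\epsilon2\Big)^{k+1}\Gamma_{n,L}>(1-\epsilon)^k\Gamma_{n,L},$$
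a contradiction.

For \eqref{eq:near}, let $\Delta=\RFB-R$ be so small that $\etau<c$. Take $k=\lfloor\beta n\rfloor$ and use Stirling's formula. Part (a) gives $\Delta\leq\beta\log((1+\epsilon)e\kappa/\beta)$ for $\etal<\beta<c$. Part (b) gives $\Delta\geq\beta\log((1-\epsilon)e\kappa/\beta)$ for $0<\beta<\etau$. By continuity, both inequalities hold at $\etal$ and at $\etau$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:per}]
In Theorem \ref{thm:ach}(a), take $r_1=r_2=\log q$, $\tau=R/\rho$ and $z=(qe^{-\rho}-1)/(q-1)$. Then $\rho_z(\log q)=\rho$, and the scheme uses only alphabets of size $1$ and $q$.
\end{IEEEproof}

\subsection{Proofs for $\RFB\leq R$}
We first record a short form of the boosted retransmission of \cite{mgw}. Let $|\cM|=\lceil e^{nR}\rceil$ and $s=\lceil\sqrt n\rceil$. Suppose that after $n-s$ uses the transmitter knows whether an event $F$ has occurred, and that $\Pr(F)\leq p$. It writes the integer $m\mathbf 1_F$ with $s$ digits in a base $b=e^{O(\sqrt n)}$, and sends each digit multiplied by $(sb^2p)^{-1/2}$. The expected energy is at most $1$. By rounding, the receiver recovers $m\mathbf 1_F$ except with probability at most
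\begin{equation}\label{eq:retx}
2s\exp\big(-e^{-O(\sqrt n)}/p\big).
\end{equation}
The next lemma makes room for these $s$ uses.

\begin{lem}\label{lem:trim}
Let $E>0$. Suppose that for infinitely many $n$ there is a code without feedback of length $n$ with at least $e^{nR}/n^2$ codewords, each with energy at most $nP+O(1)$ and error probability at most $e^{-nE+o(n)}$. Then for infinitely many $n$ there is one of length $n-\lceil\sqrt n\rceil$ with $\lceil e^{nR}\rceil$ codewords of energy at most $nP-1$ and average error probability at most $e^{-nE+o(n)}$.
\end{lem}
\begin{IEEEproof}
Take a given code of length $n$, and put $n'=n-\lceil\sqrt n\rceil$. Shorten it to length $n'-\lceil\sqrt{n'}\rceil$ by deleting the coordinates of least total energy. At least half of the codewords have energy $O(\sqrt n)$ in the deleted coordinates. Keep $\lceil e^{n'R}\rceil$ of these, and scale them by $\alpha=1-O(n^{-1/2})$ so that their energy is at most $n'P-1$. The new decoder divides by $\alpha$, fills the deleted coordinates with independent standard Gaussians, and applies the old decoder.

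For a retained message, let $Q$ and $Q'$ be the old and new laws of the input to the old decoder. A direct Gaussian computation gives $E_Q[(dQ'/dQ)^p]=e^{O(\sqrt n)}$ for each fixed $p>1$. By H\"older's inequality, $Q'(\text{error})\leq Q(\text{error})^{1-1/p}e^{O(\sqrt n)}$. As $p$ is arbitrary, the exponent is preserved. Fixing the best value of the decoder's randomness proves the claim for $n'$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:crit}]
By Markov's inequality, in any scheme at least a fraction $1/(n+1)$ of the messages have conditional expected energy at most $(n+1)P$.

\emph{Achievability.} Let $0<E<\ENF(R)$. For infinitely many $n$ there is a code without feedback with $P_e\leq e^{-nE}$. At least a fraction $1/n^2$ of its codewords have both energy at most $(n+1)P$ and error probability at most $n^2P_e$. Use the code given by Lemma \ref{lem:trim}, feed back the decision, and retransmit if it is wrong. By \eqref{eq:retx}, $E_2\geq E$.

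\emph{Converse.} Let $0<E<E_2(R,R,P)$ and $a=e^{nE}$. For infinitely many $n$, some scheme has $P_e<e^{-7a}$. By Lemma \ref{lem:two}(b), each leaf is $a$-typical with at most one message. The pair $(m,U^n)$ fails to be $a$-typical with probability at most
$$p:=nP/a+|\cU|e^{-a}=e^{-nE+o(n)}.$$
So at most a fraction $p$ of the messages have no typical leaf. Since $|\cU|\leq|\cM|$, at most a fraction $p$ have more than one. At most a fraction $1/n^2$ have conditional failure probability above $n^2p$.

Hence at least a fraction $1/n^2$ of the messages have exactly one typical leaf $u(m)$ and satisfy
$$\Pr(u(m)|m)\geq1-n^2p,\qquad\|x(m,u(m))\|^2\leq\frac{(n+1)P}{1-n^2p}.$$
Use the vectors $x(m,u(m))$ as a code without feedback, and decode to $m$ on the outputs that would produce $u(m)$. These regions are disjoint, and the probability of correct decoding is exactly $\Pr(u(m)|m)$. Lemma \ref{lem:trim}, followed by padding with zeros, gives $\ENF(R)\geq E$.

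Finally, Theorem \ref{thm:sharp}(b) with $L=3$ gives $P_e(n,R,R,P)\geq1/\exp^2(\zeta'n)$. Thus $E_L=0$ for $L\geq3$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{thm:sub}]
Put $\beta=\sqrt{P(1+P)}$. Since $\delta<C$, we have $\sigma<P/(1+P)$.

\emph{Lower bound.} Fix $0<E<E_-$ and let $n_1=n-\lceil\sqrt n\rceil$. Draw $\lceil e^{nR}\rceil$ codewords independently and uniformly from the sphere of squared radius $nP-1$ in $\mathbb R^{n_1}$. Divide the messages into $\lfloor e^{n\RFB}\rfloor-1$ bins of size at most $e^{n\delta+o(n)}$. The receiver finds the maximum likelihood message $m_1$. It returns the bin index of $m_1$ if
\begin{equation}\label{eq:forney}
\sum_{m'\in\mathrm{bin}(m_1),\ m'\neq m_1}p(y|m')\leq e^{-nE}p(y|m_1),
\end{equation}
and an erasure symbol otherwise. Let $F$ be the event that the feedback is not the bin index of $m$. On $F$ the transmitter retransmits, and otherwise the decision $m_1$ stands.

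Integrating \eqref{eq:forney} over the acceptance regions gives $\Pr\{F^c,\ m_1\neq m\}\leq e^{-nE}$ for every codebook. By \eqref{eq:retx}, it suffices to show that $\Pr(F)$ is exponentially small on average over codebooks. This holds for $\Pr\{m_1\neq m\}$, since $R<C$ \cite{shannon}. It remains to check that the true message satisfies \eqref{eq:forney} except with exponentially small probability.

Fix a small $\epsilon>0$ with $t_0:=\sqrt\sigma+\epsilon<\sqrt{P/(1+P)}$. Except with exponentially small probability, the true codeword $x$ and the output $y$ satisfy $\langle x,y\rangle\geq n(P-\epsilon)$ and $\sqrt{nP}\,\|y\|\leq n(\beta+\epsilon)$. Condition on such $x$ and $y$. The cosine $\chi$ of the angle between $y$ and another codeword obeys the spherical cap bound $\Pr\{\chi\geq t\}\leq(1-t^2)^{(n_1-1)/2}$ for $0\leq t<1$. Since $\frac12\log(1-t_0^2)<-\delta$, all other codewords in the bin have $\chi\leq t_0$, except with exponentially small probability.

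The likelihood ratio of such a codeword to $x$ is at most $e^{n(\beta\chi^+-P+2\epsilon)}$, where $\chi^+=\max\{\chi,0\}$. The function $\beta t+\frac12\log(1-t^2)$ increases from $0$ on $[0,t_0]$, so
$$E\big[e^{n\beta\chi^+}\mathbf 1_{\{\chi\leq t_0\}}\big]\leq1+\int_0^{t_0}n\beta e^{n\beta t}\Pr\{\chi\geq t\}\,dt\leq e^{n(\beta t_0-\delta)+o(n)}.$$
The expected sum of these likelihood ratios over the bin is therefore at most $e^{-n(E_--O(\epsilon))}$. For small $\epsilon$, Markov's inequality completes the check.

\emph{Upper bound.} Consider schemes with $P_e\to0$. Fix $\theta>0$ with $\frac12\log(1+\theta^2P)<\delta$, so that $\theta<1$, and put $P'=P/(1+\theta^2P)$. Fix a small $\epsilon>0$. Constants in $O(\epsilon)$ depend only on $P$ and $\theta$. Write $X=X^n$ and $N=N^n$, and let $G$ be the event that
$$\hat m=m,\qquad\|X\|^2\leq n(P+\epsilon),\qquad|\langle X,N\rangle|\leq\epsilon n,\qquad\big|\|N\|^2-n\big|\leq\epsilon n.$$
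By causality, $E[\langle X,N\rangle^2]=E\|X\|^2\leq nP$. The inequalities of Markov and Chebyshev give $\Pr(G)\geq\epsilon/(P+\epsilon)-o(1)$.

Let $V=\theta X+N$. Expanding the squares shows that on $G$,
$$\|V\|^2\leq n(1+\theta^2P+4\epsilon),\qquad\|X-\theta P'V\|^2\leq\varrho^2,$$
for a fixed $\varrho^2=n(P'+O(\epsilon))$. For each message, the map $N\mapsto V$ is a bijection that preserves Lebesgue measure, because $V_i-N_i$ depends only on $N^{i-1}$.

Let $\mathcal L(u,v)$ be the set of messages for which the noise vector giving $V=v$ produces the feedback $u$ and the event $G$. Their inputs $x(m,u)$ lie in one ball of radius $\varrho$. Call $m\in\mathcal L(u,v)$ \emph{isolated} if its input has squared distance more than $2(1+\epsilon)\varrho^2$ from the input of every other member. If there are $j$ isolated messages, summing the squared distances over ordered pairs of them gives
$$2(1+\epsilon)\varrho^2j(j-1)\leq2j^2\varrho^2 .$$
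Thus $j\leq1+1/\epsilon$.

On $G$, the noise density is at most $(2\pi e^{1-\epsilon})^{-n/2}$, and $V$ lies in a ball of volume at most $(2\pi e(1+\theta^2P+4\epsilon))^{n/2}$. So the probability that $G$ holds and the true message is isolated is at most
$$\frac{|\cU|}{|\cM|}\Big(1+\frac1\epsilon\Big)e^{\epsilon n/2}(1+\theta^2P+4\epsilon)^{n/2}.$$
By the choice of $\theta$, this tends to $0$ for small $\epsilon$. Hence the event $G'$, that $G$ holds and the true message is not isolated, has probability bounded away from $0$.

On $G'$ there is $m'\neq m$ in $\mathcal L(U^n,V)$ such that $d=X-x(m',U^n)$ satisfies $\|d\|^2\leq2(1+\epsilon)\varrho^2$. The noise vector associated with $m'$ is $N+\theta d$. Therefore $\|N+\theta d\|^2\leq\|N\|^2+2\epsilon n$, that is, $\langle N,d\rangle\leq\epsilon n/\theta-\theta\|d\|^2/2$. At the actual output $Y=X+N$,
$$\log\frac{p(Y|m)}{p(Y|m')}=\langle N,d\rangle+\frac{\|d\|^2}2\leq n\big((1-\theta)P'+O(\epsilon)\big).$$
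Since $\hat m=m$ on $G'$, we obtain
$$P_e=\frac1{|\cM|}\int\sum_{m'\neq\hat m(y)}p(y|m')\,dy\geq\Pr(G')\,e^{-n((1-\theta)P'+O(\epsilon))}.$$
Let $\epsilon\to0$, and then let $\theta^2P\uparrow e^{2\delta}-1$. The exponent $(1-\theta)P'$ tends to $E_+$.

\emph{Comparisons.} Rationalizing gives
$$E_-=\frac{P\,(P-(1+P)\sigma)}{P+\sqrt{P(1+P)\sigma}},\qquad E_+=\frac{P\,(P-(1+P)\sigma)}{P+\sqrt{P\sigma/(1-\sigma)}}.$$
Both denominators lie in $[P,2P]$, and their ratio is at most $\sqrt{(1+P)(1-\sigma)}=e^{C-\delta}$.

Next let $H(r)=P-\beta\sqrt{1-e^{-2r}}$. This function is convex and $H'(C)=-1$, so $E_-=H(\delta)\geq H(R)+\RFB$. Shannon's sphere-packing bound \cite{shannon} can be written as
$$\ENF(R)\leq\min_{t>0}\Big\{\frac{t^2+P-1}2-t\sqrt{P(1-e^{-2R})}-\log t+R\Big\}.$$
Taking $t=\sqrt{1+P}$ gives $\ENF(R)\leq H(R)-(C-R)$, which completes the proof.
\end{IEEEproof}

\begin{thebibliography}{99}
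\bibitem{shannon} C.~E. Shannon, ``Probability of error for optimal codes in a Gaussian channel,'' \emph{Bell Syst. Tech. J.}, vol.~38, pp.~611--656, 1959.
\bibitem{sk} J.~P.~M. Schalkwijk and T.~Kailath, ``A coding scheme for additive noise channels with feedback, Part I,'' and J.~P.~M. Schalkwijk, ``Part II,'' \emph{IEEE Trans. Inf. Theory}, vol.~12, no.~2, 1966.
\bibitem{kramer} A.~J. Kramer, ``Improving communication reliability by use of an intermittent feedback channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~15, no.~1, 1969.
\bibitem{zig} K.~Sh. Zigangirov, ``Upper bounds for the error probability for channels with feedback,'' \emph{Probl. Inf. Transm.}, vol.~6, no.~2, 1970.
\bibitem{gn} R.~G. Gallager and B.~Nakibo\u{g}lu, ``Variations on a theme by Schalkwijk and Kailath,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~1, pp.~6--17, 2010.
\bibitem{pinsker} M.~S. Pinsker, ``The probability of error in block transmission in a memoryless Gaussian channel with feedback,'' \emph{Probl. Inf. Transm.}, vol.~4, no.~4, 1968.
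\bibitem{klw} Y.-H. Kim, A.~Lapidoth, and T.~Weissman, ``The Gaussian channel with noisy feedback,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.
\bibitem{mgw} R.~Mirghaderi, A.~Goldsmith, and T.~Weissman, ``Achievable error exponents in the Gaussian channel with rate-limited feedback,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~12, 2013. Section numbers refer to arXiv:1007.1986.
\bibitem{wmw} Y.~Wu, P.~Minero, and M.~Wigger, ``Insufficiency of linear-feedback schemes in Gaussian broadcast channels with common message,'' arXiv:1307.5549, 2013.
\bibitem{berlekamp} E.~R. Berlekamp, ``Block coding for the binary symmetric channel with noiseless, delayless feedback,'' in \emph{Error Correcting Codes}. New York: Wiley, 1968, pp.~61--88.
\bibitem{spencer} J.~Spencer, ``Ulam's searching game with a fixed number of lies,'' \emph{Theoret. Comput. Sci.}, vol.~95, 1992.
\bibitem{sw} J.~Spencer and P.~Winkler, ``Three thresholds for a liar,'' \emph{Combin. Probab. Comput.}, vol.~1, 1992.
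\bibitem{adl} R.~Ahlswede, C.~Deppe, and V.~Lebedev, ``Non-binary error correcting codes with noiseless feedback, localized errors, or both,'' \emph{Dagstuhl Seminar Proceedings}, vol.~6201, 2006.
\bibitem{forney} G.~D. Forney, Jr., ``Exponential error bounds for erasure, list, and decision feedback schemes,'' \emph{IEEE Trans. Inf. Theory}, vol.~14, no.~2, pp.~206--220, 1968.
\bibitem{rankin} R.~A. Rankin, ``The closest packing of spherical caps in $n$ dimensions,'' \emph{Proc. Glasgow Math. Assoc.}, vol.~2, pp.~139--144, 1955.
\end{thebibliography}

\end{document}
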